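\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cdiv}{cdiv}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Oct}{\mathbb O}
\newcommand{\Octc}{{\mathbb O_{\mathbb C}}}
\newcommand{\GC}{G_{\mathbb C}}
\newcommand{\WC}{W_{\mathbb C}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Invariants of octonionic slice regular functions]
{Invariants of Octonionic Slice Regular Functions: An Elementary Proof}
\author{Claude}
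\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisi and Winkelmann showed, by means of Oka theory, that trace, norm and
central divisor classify octonionic slice regular functions up to
holomorphic families of automorphisms. We give a short proof in which
the automorphisms are written down explicitly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the classification of slice regular
functions on the algebra $\Oct$ of octonions up to automorphisms.

Slice regularity is due to Gentili and Struppa, who defined it first for
quaternions \cite{GS1} and then for octonions \cite{GS2}. The basic
examples are convergent power series $\sum_k x^ka_k$. Following Ghiloni
and Perotti \cite{GP}, we describe a slice regular function $f$ by its
\emph{stem function} $F$, a holomorphic map from an open subset of $\C$
to $\Octc=\Oct\otimes_\R\C$.

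An octonion is determined up to automorphisms by its trace and its norm.
Bisi and Winkelmann found the counterpart of this fact for functions, in
\cite{BWH} for quaternions and in \cite{BW} for octonions. A third
invariant appears, the \emph{central divisor}. Two stem functions $F,H$
agree in all three invariants precisely when
\[
F(z)=\phi(z)\bigl(H(z)\bigr)
\]
for a holomorphic family $\phi(z)$ of automorphisms of $\Octc$. The
recent work of Altavilla and Bisi \cite{AB} builds on this result.

The proof in \cite{BW}, which is the only earlier one known to us,
obtains $\phi$ as a section of a fibration with some degenerate fibers.
It uses the orbits and isotropy groups of the complex Lie group $G_2$, a
local lifting theorem, a topological construction of continuous sections
and the Oka principle for elliptic maps. Maps into the null cone of the
norm require a separate argument.

Here we replace all of this by an elimination with vectors in $\C^3$.
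The input from function theory consists of two textbook facts in one
variable, the Weierstrass theorem and the B\'ezout identity. We never
divide by the norm, so its zeros play no role.

We state the theorem in \S\ref{s-main}, fix notation in \S\ref{s-prep}
and outline the argument in \S\ref{s-strategy}. The automorphisms are
introduced in \S\ref{s-aut}, the elimination is carried out in
\S\ref{s-normal}, and the theorem is deduced in \S\ref{s-proof}.

\begin{remark}
The theorem, the central divisor and the reduction to traceless maps
without zeros (\S\ref{s-proof}) are due to Bisi and Winkelmann. The
vector matrices of \S\ref{s-aut} are Zorn's \cite{Z}. The automorphisms
in Lemma~\ref{aut} are well known; our formulas are those of Lopatin and
Zubkov \cite[\S2.2]{LZ2}, who derive canonical forms over algebraically
closed fields in \cite{LZ1}. Simplifying unimodular vectors by such
transformations is a standard method for Chevalley groups over rings, see
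\cite{St} and, for $G_2$, \cite{KPV}. There is also a precedent for
matrices: Guralnick \cite{Gu} treated holomorphic similarity by means of
B\'ezout rings, and Leiterer \cite{L} by an Oka principle. Our
contribution is the short reduction in \S\ref{s-normal} and the
observation that it yields the whole theorem.
\end{remark}

\section{Main theorem}\label{s-main}

Let $\GC=\Aut(\Octc)$ be the automorphism group of the $\C$-algebra
$\Octc$. The remaining notation is explained in \S\ref{s-prep}.

\begin{theorem}[{Bisi--Winkelmann \cite[Theorem 2.1]{BW}}]\label{main}
Consider a symmetric domain $D\subset\C$ and two slice regular functions
$f,h:\Omega_D\to\Oct$ with stem functions $F,H:D\to\Octc$.
\begin{enumerate}[label={\rm\alph*)}]
\item If neither of $f,h$ is slice preserving, these conditions are
equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\cdiv(f)=\cdiv(h)$, $\Tr(f)=\Tr(h)$ and $\Nm(f)=\Nm(h)$.
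\item $\cdiv(F)=\cdiv(H)$, $\Tr(F)=\Tr(H)$ and $\Nm(F)=\Nm(H)$.
\item $\cdiv(F)=\cdiv(H)$, and $F(z)$ lies in the $\GC$-orbit of $H(z)$
for each $z\in D$.
\item Some holomorphic map $\phi:D\to\GC$ satisfies
$F(z)=\phi(z)(H(z))$ for all $z\in D$.
\end{enumerate}
\item If $f$ is slice preserving, these conditions are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $f=h$.
\item $F=H$.
\item $F(z)$ lies in the $\GC$-orbit of $H(z)$ for each $z\in D$.
\item Some holomorphic map $\phi:D\to\GC$ satisfies
$F(z)=\phi(z)(H(z))$ for all $z\in D$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
We do not require $D$ to be connected. In particular $D=\C\setminus\R$
is allowed, as it is in \cite{BW}.
\end{remark}

\begin{example}
Trace and norm do not determine the central divisor. With the quaternion
units $i,j$, the stem functions
\[
(z^2+1)^2\,i\qquad\text{and}\qquad (z^2+1)\bigl((z^2-1)\,i+2z\,j\bigr)
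\]
have trace $0$ and norm $(z^2+1)^4$. At the roots of $z^2+1$ their
central divisors have multiplicity $2$ and $1$ respectively.
\end{example}

\section{Preparations}\label{s-prep}

\subsection{Conjugation, norm and trace}

By the Cayley--Dickson construction, an octonion is a pair $(A,B)$ of
quaternions. Product and conjugation are given by
\begin{equation}\label{CD}
\begin{split}
(A,B)(A',B')&=\bigl(AA'-(B')^cB,\ B'A+B(A')^c\bigr),\\
(A,B)^c&=(A^c,-B).
\end{split}
\end{equation}
We identify $\HH\otimes_\R\C$ with the algebra of complex $2\times2$
matrices, so that $A^c$ becomes the adjugate of $A$. Then $\Octc$
consists of pairs of such matrices, with the operations \eqref{CD}.

The \emph{trace} and the \emph{norm} of $x=(A,B)\in\Octc$ are the scalars
\[
\Tr(x)=x+x^c=\operatorname{tr}A,\qquad \Nm(x)=xx^c=\det A+\det B.
\]
Put $\WC=\ker\Tr$ and $\hat x=x-\frac12\Tr(x)\in\WC$. Then
\begin{equation}\label{hat}
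\Nm(\hat x)=\Nm(x)-\tfrac14\Tr(x)^2 .
\end{equation}

\begin{lemma}\label{inv}
Every $\alpha\in\GC$ fixes the scalars, preserves $\Tr$ and $\Nm$, and
commutes with $x\mapsto\hat x$.
\end{lemma}

\begin{proof}
The map $\alpha$ is linear and fixes $1$. For $x\notin\C$ the elements
$1,x$ are linearly independent, so the relation $x^2=\Tr(x)x-\Nm(x)$
determines $\Tr(x)$ and $\Nm(x)$. Now apply $\alpha$ to this relation.
\end{proof}

\subsection{Slice and stem functions}\label{ss-stem}

Write $\iota$ for the imaginary unit of $\C$. An open set $D\subset\C$ is
\emph{symmetric} if it is stable under complex conjugation. In this case
we put
\[
\Omega_D=\{s+tJ:\ s,t\in\R,\ s+t\iota\in D,\ J\in\Oct,\ J^2=-1\}.
\]
A \emph{stem function} is a map $F=F_1+\iota F_2$, with
$F_1,F_2:D\to\Oct$, such that $F(\bar z)=F_1(z)-\iota F_2(z)$. The
\emph{slice regular} functions on $\Omega_D$ are those of the form
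\[
f(s+tJ)=F_1(s+t\iota)+JF_2(s+t\iota)
\]
with a holomorphic stem function $F$. One recovers $F$ from the sum and
the difference of the values $f(s\pm tJ)$, so $f$ and $F$ determine each
other. The function $f$ is \emph{slice preserving} if $F(D)\subset\C$.
This is the same as saying that $f$ maps $\Omega_D\cap(\R+\R J)$ into
$\R+\R J$ for every $J$.

Trace and norm of $F$, as well as $\hat F$, are formed pointwise. By
$\Tr(f)$ and $\Nm(f)$ one means the slice regular functions with stem
functions $\Tr(F)$ and $\Nm(F)$.

\subsection{Central divisors}\label{ss-cdiv}

The order of a vector valued holomorphic map at a point is the least
vanishing order of its components. The \emph{central divisor}
$\cdiv(f)=\cdiv(F)$ assigns to each $z\in D$ the order of $\hat F$ at
$z$. We allow the value $\infty$, which is taken on those components of
$D$ where $\hat F\equiv0$.

\subsection{Two facts from function theory}

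Throughout, $u\cdot v=\sum u_kv_k$ is the \emph{bilinear} dot product on
$\C^m$. For a connected open set $X\subset\C$ the following holds.

\begin{itemize}
\item \emph{Weierstrass theorem} \cite[Theorem 15.11]{R}. Given a closed
discrete subset of $X$ and a positive integer at each of its points,
there is a holomorphic function on $X$ with exactly these zeros and
multiplicities.
\item \emph{B\'ezout identity} \cite[Theorem 15.15]{R}. For every
holomorphic map $y:X\to\C^m\setminus\{0\}$ there is a holomorphic map
$q:X\to\C^m$ with $q\cdot y=1$.
\end{itemize}

(The second reference says that the ideal generated by $y_1,\dots,y_m$
is principal. A generator divides every $y_k$, so it has no zeros and is
a unit.)

\section{Strategy}\label{s-strategy}

\begin{definition}
For holomorphic maps $F,H:X\to\Octc$ we write $F\sim H$ if
$F(z)=\phi(z)(H(z))$ on $X$ for some holomorphic $\phi:X\to\GC$.
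\end{definition}

A map into $\GC\subset GL(\Octc)$ is holomorphic when its matrix entries
are. Pointwise products and inverses of such maps are holomorphic, so
$\sim$ is an equivalence relation.

The substance of Theorem~\ref{main} is the implication
(ii)$\implies$(iv) in part a). After subtracting the scalar part and
dividing out the central divisor, we are left with maps into
$\WC\setminus\{0\}$. We show that each such map is equivalent to a normal
form which depends only on its norm.

To this end we write the map as a triple $[a,u,v]$ of one scalar and two
vectors. Constant automorphisms remove the zeros of $u$. The B\'ezout
identity then allows us to use $u$ as a pivot, and three explicit
automorphisms produce the normal form.

\section{Automorphisms of the complexified octonions}\label{s-aut}

This section is classical. We include the verifications in order to be
self-contained.

\subsection{Vector matrices}

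We introduce coordinates $a,b\in\C$ and $u,v\in\C^3$ on $\Octc$ by
\[
A=\begin{pmatrix}a&u_1\\ v_1&b\end{pmatrix},\qquad
B=\begin{pmatrix}u_2&v_3\\ u_3&-v_2\end{pmatrix}.
\]
The two components of the product \eqref{CD} are then
\begin{gather*}
\begin{pmatrix}
aa'+u\cdot v' & au_1'+b'u_1-(v_2v_3'-v_3v_2')\\
a'v_1+bv_1'+(u_2u_3'-u_3u_2') & bb'+v\cdot u'
\end{pmatrix},\\
\begin{pmatrix}
au_2'+b'u_2-(v_3v_1'-v_1v_3') & a'v_3+bv_3'+(u_1u_2'-u_2u_1')\\
au_3'+b'u_3-(v_1v_2'-v_2v_1') & -a'v_2-bv_2'-(u_3u_1'-u_1u_3')
\end{pmatrix}.
\end{gather*}
In terms of the cross product on $\C^3$, this is Zorn's rule
\begin{equation}\label{Zorn}
\begin{pmatrix}a&u\\ v&b\end{pmatrix}
\begin{pmatrix}a'&u'\\ v'&b'\end{pmatrix}
=\begin{pmatrix}
aa'+u\cdot v' & au'+b'u-v\times v'\\
a'v+bv'+u\times u' & bb'+v\cdot u'
\end{pmatrix}.
\end{equation}
The subspace $\WC$ is given by $b=-a$. We denote its elements by
$[a,u,v]$ and note that
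\begin{equation}\label{norm}
\Nm[a,u,v]=-(a^2+u\cdot v).
\end{equation}

\subsection{Three families of automorphisms}

Let $e_1$ be the first standard basis vector of $\C^3$, and let $g^{-T}$
denote the inverse transpose of a matrix $g$.

\begin{lemma}\label{aut}
Let $g\in SL_3(\C)$ and $w\in\C^3$. The linear maps of $\Octc$ which fix
$1$ and act on $\WC$ by
\begin{align*}
\rho_g[a,u,v]&=[\,a,\ gu,\ g^{-T}v\,],\\
\delta_w[a,u,v]&=[\,a-w\cdot v,\ \ u+(2a-w\cdot v)w,\ \ v+w\times u\,],\\
\varepsilon_w[a,u,v]&=[\,a+w\cdot u,\ \ u+v\times w,\ \ v-(2a+w\cdot u)w\,]
\end{align*}
belong to $\GC$.
\end{lemma}

\begin{proof}
For $\rho_g$ this follows from \eqref{Zorn} and the identities
\[
gu\cdot g^{-T}v=u\cdot v,\qquad gu\times gu'=g^{-T}(u\times u'),
\]
applied to $g$ and to $g^{-T}$.

If $S\in SL_2(\C)$, then $S^c=S^{-1}$, so \eqref{CD} shows that
$(A,B)\mapsto(S^{-1}AS,BS)$ is an automorphism. For
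$S=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$S=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ it sends
$[a,u,v]$ to
\begin{gather*}
\left(\begin{pmatrix}a-v_1&u_1+2a-v_1\\ v_1&v_1-a\end{pmatrix},
\begin{pmatrix}u_2&v_3+u_2\\ u_3&u_3-v_2\end{pmatrix}\right)
=\delta_{e_1}[a,u,v],\\
\left(\begin{pmatrix}a+u_1&u_1\\ v_1-2a-u_1&-a-u_1\end{pmatrix},
\begin{pmatrix}u_2+v_3&v_3\\ u_3-v_2&-v_2\end{pmatrix}\right)
=\varepsilon_{e_1}[a,u,v]
\end{gather*}
respectively. The two identities above also give
\[
\rho_g\,\delta_{e_1}\,\rho_g^{-1}=\delta_{ge_1},\qquad
\rho_g\,\varepsilon_{e_1}\,\rho_g^{-1}=\varepsilon_{g^{-T}e_1}.
\]
This covers every $w\neq0$, and $\delta_0=\varepsilon_0$ is the identity.
\end{proof}

The three formulas are polynomial in $g$ and $w$. Hence, if $g$ and $w$
depend holomorphically on $z$, so do $\rho_g$, $\delta_w$ and
$\varepsilon_w$.

\section{Reduction to a normal form}\label{s-normal}

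In this section $X\subset\C$ is open and connected. For a holomorphic map
$u:X\to\C^3$ consider the cone
\[
K(u)=\{t\,u(z):\ t\in\C,\ z\in X\}\subset\C^3 .
\]
It is the image of a smooth map from an open subset of $\R^4$ to $\R^6$,
and therefore has Lebesgue measure zero.

\subsection{General position}

\begin{lemma}\label{generic}
Every holomorphic map $F:X\to\WC\setminus\{0\}$ is equivalent to a map
$[a,u,v]$ in which $u$ has no zeros.
\end{lemma}

\begin{proof}
Write $F=[a,u,v]$. For a constant $w\in\C^3$ the middle entry of
$\delta_wF$ is
\[
u_w=u+(2a-w\cdot v)\,w .
\]
Suppose that $u(z)=0$. Then $(a(z),v(z))\ne0$, so
\[
E_z=\{w\in\C^3:\ w\cdot v(z)=2a(z)\}
\]
is an affine plane or empty, and $u_w(z)\neq0$ for all
$w\notin E_z\cup\{0\}$.

In particular, after replacing $F$ by some $\delta_wF$ we may assume
$u\not\equiv0$. Then $u$ has at most countably many zeros $z$. The
corresponding sets $E_z$ and the cone $K(u)$, which contains $0$,
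together have measure zero. Choose $w$ outside all of them. Where $u$
vanishes, $u_w$ does not, as we have just seen. At every other point $u$
and $w$ are linearly independent, so again $u_w\ne0$.
\end{proof}

\subsection{Elimination}

\begin{proposition}\label{normal}
Every holomorphic map $F:X\to\WC\setminus\{0\}$ satisfies
\[
F\sim[\,0,\ e_1,\ -\Nm(F)\,e_1\,].
\]
\end{proposition}

\begin{proof}
Equivalent maps have the same norm (Lemma~\ref{inv}). By
Lemma~\ref{generic} we may therefore assume that $F=[a,u,v]$ with $u$
nowhere zero. Put $n=a^2+u\cdot v$, so that $n=-\Nm(F)$ by \eqref{norm}.

Fix a constant vector $r\notin K(u)$. Then $r\times u$ has no zeros, and
the B\'ezout identity provides a holomorphic $q:X\to\C^3$ with
$q\cdot(r\times u)=1$. Define
\[
p=q\times r,\qquad \tilde u=u+2a\,(v\times p).
\]
Then $p\cdot\tilde u=p\cdot u=q\cdot(r\times u)=1$.

Since $(v\times p)\cdot v=0$ and $(v\times p)\times u=(u\cdot v)p-v$, we
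have
\begin{equation}\label{step1}
\delta_{v\times p}\,[a,\ u,\ v]=[a,\ \tilde u,\ (u\cdot v)\,p].
\end{equation}
Since $p\cdot\tilde u=1$ and $p\times p=0$, we have
\begin{equation}\label{step2}
\varepsilon_{-ap}\,[a,\ \tilde u,\ (u\cdot v)\,p]=[0,\ \tilde u,\ n\,p].
\end{equation}
Let $g$ be the matrix with columns $\tilde u,q,r$. Then
$\det g=\tilde u\cdot p=1$ and $ge_1=\tilde u$. Moreover $g^Tp=e_1$,
because $q\cdot p=r\cdot p=0$. Hence
\begin{equation}\label{step3}
\rho_g^{-1}\,[0,\ \tilde u,\ n\,p]=[0,\ e_1,\ n\,e_1].
\end{equation}
The parameters $v\times p$, $-ap$ and $g$ are holomorphic on $X$, so
\eqref{step1}--\eqref{step3} prove the assertion.
\end{proof}

\section{Proof of the Main Theorem}\label{s-proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In both parts, (i)$\iff$(ii) holds by the definitions in
\S\ref{ss-stem} and \S\ref{ss-cdiv}, since slice regular functions and
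their stem functions determine each other.

\smallskip
\emph{Part} b). Taking $\phi=\mathrm{id}$ gives (ii)$\implies$(iv), and
(iv)$\implies$(iii) is clear. Each $F(z)$ is a scalar, hence the only
point of its orbit. This gives (iii)$\implies$(ii).

\smallskip
\emph{Part} a), (iv)$\implies$(iii). By Lemma~\ref{inv} we have
$\hat F=\phi(\hat H)$ and $\hat H=\phi^{-1}(\hat F)$. So the components
of either map are linear combinations, with holomorphic coefficients, of
those of the other. Thus $\hat F$ and $\hat H$ have the same order at
every point, that is, $\cdiv(F)=\cdiv(H)$. The statement about orbits is
clear.

\smallskip
(iii)$\implies$(ii). This is contained in Lemma~\ref{inv}.

\smallskip
(ii)$\implies$(iv). It suffices to construct $\phi$ on each connected
component $X$ of $D$. If the common central divisor is $\infty$ on $X$,
then $F=\frac12\Tr(F)=H$ there, and we take $\phi=\mathrm{id}$.

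Otherwise the Weierstrass theorem yields a holomorphic function
$\lambda\not\equiv0$ on $X$ whose divisor is $\cdiv(F)=\cdiv(H)$. Then
\[
\tilde F=\hat F/\lambda,\qquad \tilde H=\hat H/\lambda
\]
are holomorphic maps $X\to\WC\setminus\{0\}$. By \eqref{hat} and (ii),
\[
\lambda^2\Nm(\tilde F)=\Nm(\hat F)=\Nm(\hat H)=\lambda^2\Nm(\tilde H),
\]
so $\Nm(\tilde F)=\Nm(\tilde H)$. By Proposition~\ref{normal}, $\tilde F$
and $\tilde H$ are equivalent to the same map. Hence
$\tilde F=\phi(\tilde H)$ for a holomorphic $\phi:X\to\GC$. As $\phi(z)$
is linear and fixes the scalars,
\[
\phi(H)=\tfrac12\Tr(H)+\lambda\,\phi(\tilde H)
=\tfrac12\Tr(F)+\lambda\tilde F=F.\qedhere
\]
\end{proof}

\begin{remark}
If $F$ and $H$ are polynomials, then $\phi$ can be taken polynomial.
Indeed, on $X=\C$ Euclid's algorithm supplies polynomial choices of
$\lambda$ and $q$. All the families of automorphisms used above are then
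polynomial. So are their inverses, because their determinants are
polynomials without zeros.
\end{remark}

\end{document}
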